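\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\er}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\haus}{\mathcal H}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\title[Optimal exponents for injectivity]{Optimal exponents for injectivity in second-gradient Nonlinear Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 3$ we find all pairs $(q,a)$ for which a mapping $f\in W^{2,q}(\Omega,\rn)$ with $|J_f|^{-a}\in L^1(\Omega)$ and with the boundary values of a homeomorphism has to be a homeomorphism. They are given by
$\frac1a+\frac1q\leq\frac{2}{n-1}$ and $\frac1a+\frac nq\leq\frac{n+1}{n-1}$, with the corner $q=a=n-1$ removed if $n\geq4$. For $n=3$ the corner $q=a=2$ is included. We also show for all $q\geq 1$ that the critical set $\{J_f=0\}$ is $\haus^d$-null if $\frac1a+\frac1q\leq\frac1{n-d}$. This condition is optimal, as was expected by Campbell, Hencl, Menovschikov and Schwarzacher.
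\end{abstract}

\maketitle

\section{Introduction}

Let a domain $\Omega\subset\rn$ represent an elastic body and let $f:\Omega\to\rn$ be its deformation. In second-gradient models the stored energy has the form
$$
E(f)=\int_\Omega\bigl(W(Df)+\Psi(D^2f)\bigr)\,dx,
$$
where, for some $1\leq q<\infty$ and $a>0$,
\begin{equation}\label{growth}
W(A)\geq|\det A|^{-a}\quad\text{and}\quad\Psi(G)\geq|G|^q .
\end{equation}
Thus finite energy gives $D^2f\in L^q$ and $|J_f|^{-a}\in L^1$, where $J_f=\det Df$. Energies that depend on $D^2f$ go back to Toupin \cite{T}; see \cite{BCO} for their variational theory and \cite{SHK} for a recent model with a quadratic second-gradient term. We ask for which $q$ and $a$ finite energy, together with injective boundary data, prevents two points of the body from being sent to the same place.

For first order energies the study of this question was started by Ball \cite{Ball}. The conditions of Ciarlet and Ne\v cas \cite{CN} and of M\"uller and Spector \cite{MS} lead to injectivity almost everywhere, while injectivity everywhere is usually derived from the integrability of the distortion $|Df|^n/J_f$ (see \cite{IS,MV,HK14}). For second order energies, Healey and Kr\"omer \cite{HK} proved that $J_f$ has no zeros if $\frac1a+\frac1q\leq\frac1n$. To our knowledge, the best result for $n\geq3$ has been the following theorem of Campbell, Hencl, Menovschikov and Schwarzacher \cite[Theorem 1.2]{CHMS}.

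\begin{thm}\label{old}
Let $n\geq3$. Suppose that $q>n$ and $a>n-1$, or that $n-1<q\leq n$ and $\frac1a+\frac nq<\frac n{n-1}$. If $\Omega$ is a Lipschitz domain, $f\in W^{2,q}(\Omega,\rn)$, $|J_f|^{-a}\in L^1(\Omega)$ and $f$ agrees on $\partial\Omega$ with a homeomorphism of $\overline\Omega$ into $\rn$, then $f$ is a homeomorphism in $\Omega$.
\end{thm}

Its proof consists in showing that $J_f$ has one sign and that the distortion is in $L^p$ for some $p>n-1$. In the plane, Hencl and Mohanta \cite{HM} obtained by this route the optimal condition $\frac1a+\frac1q\leq1$. They point out that their method does not improve Theorem \ref{old}.

Our main result settles the problem in all the remaining dimensions. For $n\geq3$ we call a pair $(q,a)\in[1,\infty)\times(0,\infty)$ \emph{admissible} if
\begin{equation}\label{adm}
\frac1a+\frac1q\leq\frac2{n-1},\qquad \frac1a+\frac nq\leq\frac{n+1}{n-1},
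\end{equation}
and, in the case $n\geq4$, also $(q,a)\neq(n-1,n-1)$. The first inequality implies the second one for $q\geq n-1$, and the second implies the first for $q\leq n-1$. Admissible pairs satisfy $q>\frac{n(n-1)}{n+1}\geq\frac n2$, and for $q>\frac n2$ we always take the continuous representative of $f$.

\begin{thm}\label{main}
Let $n\geq3$, $1\leq q<\infty$, $a>0$ and let $\Omega\subset\rn$ be a bounded Lipschitz domain.
\begin{enumerate}
\item[(i)] Let $(q,a)$ be admissible and let $f_0:\overline\Omega\to\rn$ be continuous and injective. Then every $f\in W^{2,q}(\Omega,\rn)$ with $|J_f|^{-a}\in L^1(\Omega)$ and $f=f_0$ on $\partial\Omega$ is a homeomorphism of $\overline\Omega$ onto $f_0(\overline\Omega)$.
\item[(ii)] If $(q,a)$ is not admissible, then there is a continuous $f\in W^{2,q}(\Omega,\rn)$ with $J_f>0$ a.e., $J_f^{-a}\in L^1(\Omega)$ and $f(x)=x$ near $\partial\Omega$, which maps a segment to a point.
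\end{enumerate}
\end{thm}

In comparison with Theorem \ref{old}, the exponent $q$ may be smaller than $n-1$, and as $q\to\infty$ the threshold for $a$ tends to $\frac{n-1}2$ instead of $n-1$. The necessity of the first inequality in \eqref{adm} was shown, with other boundary data, in \cite[Example 5.2]{CHMS}. Our examples show that the second inequality and the removal of the corner are necessary as well. For injectivity in $\Omega$, the boundary condition can be replaced by injectivity almost everywhere (Theorem \ref{local}), so the result applies also to models with the Ciarlet--Ne\v cas condition.

Our second result concerns the critical set. We define $Z_f$ as the set of all $x\in\Omega$ such that either $x$ is not a Lebesgue point of $Df$, or the Lebesgue value of $Df$ at $x$ is a singular matrix. Outside $Z_f$ the Jacobian has a nonzero approximate limit. Hence $Z_f$ contains the set $\{J_f=0\}$, whether the latter is defined through the Lebesgue values of $J_f$ or through the precise representative of $Df$.

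\begin{thm}\label{critical}
Let $n\geq2$, $1\leq q<\infty$, $a>0$, $0<d<n$ and
\begin{equation}\label{critcond}
\Bigl(1-\frac{n-d}q\Bigr)a\geq n-d .
\end{equation}
If $\Omega\subset\rn$ is open, $f\in W^{2,q}_{\loc}(\Omega,\rn)$ and $|J_f|^{-a}\in L^1_{\loc}(\Omega)$, then $\haus^d(Z_f)=0$.
\end{thm}

For $q>n$ this is \cite[Theorem 1.3]{CHMS}. The same theorem provides, whenever \eqref{critcond} fails, a $C^1$ homeomorphism $f\in W^{2,q}$ of a cube with $J_f^{-a}\in L^1$ and $\haus^d(\{J_f=0\})>0$. For $q<n$ the positive result of \cite{CHMS} needs a stronger assumption than \eqref{critcond}, and its authors expected their example to be optimal also there. Theorem \ref{critical} confirms this. For $d=n-1$ it was proved in \cite{HM} that under \eqref{critcond} the projections of $\{J_f=0\}$ to hyperplanes are $\haus^{n-1}$-null.

In the physical dimension Theorem \ref{main} reads as follows.

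\begin{cor}\label{three}
For $n=3$ the conclusion of Theorem \ref{main}\,{\rm(i)} holds for all $f_0$ and $f$ if and only if
$$
\frac32<q\leq2\ \text{ and }\ a\geq\frac q{2q-3},\qquad\text{or}\qquad q\geq2\ \text{ and }\ a\geq\frac q{q-1}.
$$
In particular, it holds if $\int_\Omega\bigl(|D^2f|^2+J_f^{-2}\bigr)\,dx<\infty$.
\end{cor}

Theorem \ref{old} does not cover $q=2$ for any value of $a$.

Our proof does not use the distortion. If $f$ is not injective, then it collapses a continuum $K$ to a point, say to $0$. We restrict $f$ to parallel hyperplanes that meet $K$, and look for small sets $P$ near $0$ whose preimage is too large for $J_f^{-a}$ to be integrable. For $q<n-1$ balls are enough. For $q>n-1$ each restriction has a derivative at a point of $K$. The main observation is that the images of different hyperplanes cannot cross. This ties the ranges of these derivatives together and allows us to take $P$ thin in some directions. For $n=3$ and $q=a=2$ the derivatives need not exist, and we have to add up the contributions of many scales.

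Section 2 contains the tools that we need. In Section 3 we prove Theorem \ref{critical} and then Theorem \ref{main}\,(i). The examples for Theorem \ref{main}\,(ii) are given in Section 4, and Section 5 contains an application to minimizers of $E$.

\section{Preliminaries}

We write $\haus^d$ for the Hausdorff measure. For a subset $F$ of a Euclidean space, $|F|$ is its \emph{outer} Lebesgue measure, and for a linear map $A$ we denote by $|A|$ its operator norm. A continuum is a compact connected set with more than one point. The positive constants $c$ and $C$ may change from line to line.

\subsection{Densities of integrable functions}
The following fact is proved in \cite[Section 2.4.3]{EG}.

\begin{thm}\label{density}
Let $\Omega\subset\rn$ be open, $h\in L^1_{\loc}(\Omega)$ and $0<d<n$. Then $\lim_{r\to0}r^{-d}\int_{B(x,r)}|h|=0$ for $\haus^d$-a.e.\ $x\in\Omega$.
\end{thm}

\subsection{Degree and injectivity almost everywhere}
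In this subsection $f\in W^{1,p}_{\loc}(\Omega,\rn)$ is continuous, $p>n$ and $J_f>0$ a.e. Recall that $W^{2,q}_{\loc}\subset W^{1,p}_{\loc}$ for some $p>n$ if $q>\frac n2$. Let $N(f,F,z)$ be the number of points of $F\cap f^{-1}(z)$. We use the following classical facts (see \cite[Chapter 5]{FG}). The mapping $f$ is differentiable a.e., it maps null sets to null sets, and
\begin{equation}\label{area}
\int_FJ_f\,dx=\int_{\rn}N(f,F,z)\,dz\quad\text{for measurable }F\subset\Omega .
\end{equation}
In particular, sets of positive measure have images of positive measure. If $G\subset\Omega$ is bounded and open and $f$ is continuous on $\overline G$, then
\begin{equation}\label{degree}
\deg(f,G,z)=N(f,G,z)\quad\text{for a.e. }z\in\rn\setminus f(\partial G).
\end{equation}

We say that $f$ is \emph{injective a.e.} if it is injective outside a null set. Then $N(f,\Omega,z)\leq1$ for a.e.\ $z$. We put
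$$
S_f=\{x\in\Omega:\ f(x)=f(x')\text{ for some }x'\in\Omega\setminus\{x\}\}.
$$
The next lemma is a pointwise form of the well-known fact that light sense-preserving mappings are open \cite{TY}.

\begin{lemma}\label{fibres}
Let $x\in\Omega$.
\begin{enumerate}
\item[(a)] Let $B$ be an open ball centered at $x$ with $\overline B\subset\Omega$. If the component of $x$ in $\overline B\cap f^{-1}(f(x))$ does not meet $\partial B$, then $f(B)$ is a neighborhood of $f(x)$. This applies in particular if $f$ is differentiable at $x$ and $Df(x)$ is invertible.
\item[(b)] If $f$ is injective a.e.\ and $x\in S_f$, then every neighborhood of $x$ contains a continuum through $x$ on which $f$ is constant. In particular, $f$ does not have an invertible derivative at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the compact set $F=\overline B\cap f^{-1}(f(x))$, the component of $x$ is the intersection of all relatively open and closed sets containing $x$. By compactness one of them, $F_0$, misses $\partial B$. A small open neighborhood $G\subset B$ of $F_0$ then satisfies $f(x)\notin f(\partial G)$. Let $B'$ be a ball centered at $f(x)$ and disjoint from $f(\partial G)$. The set $G\cap f^{-1}(B')$ is open and nonempty, so its image has positive measure. By \eqref{degree} the constant value of $\deg(f,G,\cdot)$ on $B'$ is positive, and hence $B'\subset f(G)$. A point with an invertible derivative is isolated in its fibre, which gives the last assertion.

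(b) Let $x'\neq x$, $f(x')=f(x)$, and let $B$ be any ball centered at $x$ with $\overline B\subset\Omega\setminus\{x'\}$. If $f(B)$ were a neighborhood of $f(x)$, then a small ball around $x'$, disjoint from $B$, would be mapped into $f(B)$. This would give $N(f,\Omega,\cdot)\geq2$ on a set of positive measure. So by (a) the component of $x$ in $\overline B\cap f^{-1}(f(x))$ reaches $\partial B$.
\end{proof}

\subsection{Linear approximation of $W^{2,2}$ mappings of a disc}
Let $D$ be the open unit disc in $\er^2$. Recall that $W^{2,2}(D)\subset C(\overline D)$.

\begin{lemma}\label{dyadic}
Let $g\in W^{2,2}(D,\er^3)$, $g(0)=0$ and $\|g\|_{W^{2,2}}\leq M$. Then there are linear maps $A_j:\er^2\to\er^3$ and numbers $\omega_j\geq0$, $j=0,1,\dots$, such that
\begin{gather*}
|g(y)-A_jy|\leq2^{-j}\omega_j\quad\text{for }|y|\leq2^{-j},\\
|A_{j+1}-A_j|\leq\omega_j,\qquad|A_j|\leq C_1\sqrt{j+1},\qquad\sum_j\omega_j^2\leq C_1,
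\end{gather*}
where $C_1\geq1$ depends only on $M$.
\end{lemma}

\begin{proof}
Let $R_j=\{2^{-j-2}<|y|<2^{-j}\}$ and $e_j=\|D^2g\|_{L^2(R_j)}$, so that $\sum_je_j^2\leq2M^2$. The Poincar\'e and Sobolev inequalities on $R_0$ and scaling give affine maps $y\mapsto c_j+A_jy$ with
$$
\sup_{y\in R_j}|g(y)-c_j-A_jy|\leq C2^{-j}e_j .
$$
In particular $|A_0|\leq CM$. Comparing two consecutive maps on $R_j\cap R_{j+1}$ we get
$$
2^j|c_{j+1}-c_j|+|A_{j+1}-A_j|\leq C(e_j+e_{j+1}).
$$
The Cauchy--Schwarz inequality yields $|A_j|\leq CM\sqrt{j+1}$. It follows that $c_j\to g(0)=0$ and thus $|c_j|\leq C\sum_{h\geq j}2^{-h}e_h$. For $y\in\overline{R_l}$ with $l\geq j$ we obtain
$$
|g(y)-A_jy|\leq C2^{-l}e_l+|c_l|+C2^{-l}\sum_{h=j}^le_h\leq C\sum_{h\geq j}2^{-h}e_h .
$$
We take $\omega_j=C\sum_{h\geq j}2^{j-h}e_h$ with $C$ large enough. Young's inequality for convolutions gives $\sum_j\omega_j^2\leq C\sum_je_j^2$.
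\end{proof}

\section{Proof of positive results}

\subsection{The size of the critical set}
For $1\leq k\leq n$ let $Z^k_f$ be the set of points which are not Lebesgue points of $Df$ or at which the Lebesgue value of $Df$ has rank at most $n-k$. Theorem \ref{critical} is the case $k=1$ of the next statement. We shall need also $k=2$. The proof applies the argument of \cite{HK} at a single point chosen by Theorem \ref{density}. As in \cite{HM}, it is enough to control $Df$ on a large subset.

\begin{thm}\label{corank}
Let $\Omega\subset\rn$ be open, $1\leq q<\infty$, $a>0$, $0<d<n$ and $k(1-\frac{n-d}q)a\geq n-d$. Let $f\in W^{2,q}_{\loc}(\Omega,\rn)$ and $|J_f|^{-a}\in L^1_{\loc}(\Omega)$. Then $\haus^d(Z_f^k)=0$. If moreover $q>\frac n2$, then at $\haus^d$-a.e.\ point $f$ is differentiable and its derivative has rank greater than $n-k$.
\end{thm}

\begin{proof}
Put $\delta=1-\frac{n-d}q>0$. By Theorem \ref{density}, $\haus^d$-a.e.\ $x\in\Omega$ satisfies
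\begin{equation}\label{small}
\int_{B_r}\bigl(|D^2f|^q+|J_f|^{-a}\bigr)=o(r^d)\quad\text{as }r\to0,
\end{equation}
where $B_r=B(x,r)$. Fix such a point and let $A_r$ be the mean value of $Df$ over $B_r$. For small $r$ the Poincar\'e inequality gives
$$
\frac1{|B_r|}\int_{B_r}|Df-A_r|\leq Cr\Bigl(\frac1{|B_r|}\int_{B_r}|D^2f|^q\Bigr)^{1/q}\leq Cr^\delta .
$$
Hence $|A_r-A_s|\leq Cr^\delta$ for $\frac r2\leq s\leq r$. So $A_r$ converges to a matrix $A$ as $r\to0$, and the mean value of $|Df-A|$ over $B_r$ is at most $Cr^\delta$. Thus $x$ is a Lebesgue point of $Df$, and $|Df-A|\leq2Cr^\delta$ on a subset of $B_r$ of measure at least $\frac12|B_r|$.

Suppose that $\rank A\leq n-k$. Then $|\det(A+H)|\leq C(A)|H|^k$ for $|H|\leq1$, so $|J_f|\leq Cr^{k\delta}$ on this subset. Therefore
$$
\int_{B_r}|J_f|^{-a}\geq cr^{n-k\delta a}\geq cr^d
$$
for small $r$, contrary to \eqref{small}. Hence $x\notin Z_f^k$.

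If $q>\frac n2$, then the Poincar\'e and Sobolev inequalities show that the oscillation of $y\mapsto f(y)-A_ry$ on $B_r$ is at most $Cr^{2-n/q}\|D^2f\|_{L^q(B_r)}\leq Cr^{1+\delta}$. So $A$ is the derivative of $f$ at $x$.
\end{proof}

The following consequence is known from \cite{HM}. We include the short argument.

\begin{cor}\label{sign}
Let $\Omega$ be a domain, $\frac1a+\frac1q\leq1$, $f\in W^{2,q}_{\loc}(\Omega,\rn)$ and $|J_f|^{-a}\in L^1_{\loc}(\Omega)$. Then $J_f$ has the same nonzero sign at almost all points of $\Omega$.
\end{cor}

\begin{proof}
We have $\haus^{n-1}(Z_f)=0$, so almost every line parallel to a coordinate axis misses $Z_f$. The precise representative of $Df$ is continuous on almost every such line \cite[Section 4.9.2]{EG}. Hence the sign of $J_f$ is locally constant on almost every such line, and its distributional gradient vanishes.
\end{proof}

\subsection{Slicing a collapsed continuum}\label{slicing}
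Most of this section is devoted to the following result, in which there are no boundary data.

\begin{thm}\label{local}
Let $n\geq3$, let $(q,a)$ be admissible and let $\Omega\subset\rn$ be a domain. If $f\in W^{2,q}_{\loc}(\Omega,\rn)$ is injective a.e.\ and $|J_f|^{-a}\in L^1_{\loc}(\Omega)$, then $f$ is a homeomorphism of $\Omega$ onto an open set.
\end{thm}

Until the end of Subsection \ref{corner}, $f$ is as in this theorem and
$$
m=n-1,\qquad\gamma=2-\frac mq .
$$
Since $\frac1a+\frac1q\leq\frac2m\leq1$, we may assume by Corollary \ref{sign} that $J_f>0$ a.e. Theorem \ref{corank} and Lemma \ref{fibres}\,(b) give
\begin{equation}\label{Snull}
\haus^{n-1}(S_f)=0 .
\end{equation}
By the invariance of domain we only need to show that $S_f=\emptyset$. In view of Lemma \ref{fibres}\,(b), we assume that $f$ is constant on a continuum $K\subset\Omega$ and we look for a contradiction.

Take any positively oriented orthonormal coordinates $x=(y,t)\in\er^m\times\er$ in which $t$ is not constant on $K$. The projection of $K$ to the $t$-axis is then a nondegenerate compact interval $I$. After a translation in the target and a dilation in the domain, we may assume that $f=0$ on $K$ and that $U=\{x:\dist(x,K)<2\}$ has its closure in $\Omega$. For each $t\in I$ choose a point $x_t\in K$ with last coordinate $t$, and set
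$$
f_t(y)=f\bigl(x_t+(y,0)\bigr)\quad\text{for }y\in\er^m,\ |y|\leq1 .
$$
For a.e.\ $t$ the restriction of $f$ to the section of $U$ at height $t$ belongs to $W^{2,q}$. Hence there are $M<\infty$ and a measurable set $T\subset I$ with $|T|>0$ such that
\begin{equation}\label{slices}
f_t(0)=0\quad\text{and}\quad\|f_t\|_{W^{2,q}(B(0,1))}\leq M\qquad\text{for all }t\in T.
\end{equation}
As we use the outer measure, none of our choices has to be measurable in $t$.

Define a finite Borel measure on $\rn$ by
$$
\nu(P)=\int_{U\cap f^{-1}(P)}J_f^{-a}\,dx .
$$
By \eqref{area} we have $|f^{-1}(0)|=0$, and therefore
\begin{equation}\label{noatom}
\lim_{\rho\to0}\nu(B(0,\rho))=0 .
\end{equation}
In each case we will contradict \eqref{noatom} with the help of the following two lemmas.

\begin{lemma}\label{volume}
Let $P\subset\rn$ be a bounded Borel set, $T'\subset T$ and $\kappa>0$. If the $m$-dimensional measure of $f_t^{-1}(P)$ is at least $\kappa$ for every $t\in T'$, then
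$$
(\kappa|T'|)^{1+a}\leq|P|^a\,\nu(P).
$$
\end{lemma}

\begin{proof}
The set $F=U\cap f^{-1}(P)$ is Borel and $|F|\geq\kappa|T'|$ by Fubini's theorem. H\"older's inequality gives $|F|^{1+a}\leq(\int_FJ_f)^a\int_FJ_f^{-a}$. Finally $\int_FJ_f\leq|P|$ by \eqref{area}, because $f$ is injective a.e.
\end{proof}

The second lemma says that the images of two slices do not cross. Topological obstructions of a related kind, based on the linking number, were used for Sobolev homeomorphisms and their limits in \cite{HMa,BHZ}.

\begin{lemma}\label{cross}
Let $1\leq k\leq n-1$ and assume that $\haus^{n-k}(S_f)=0$. Let $s,t\in T$, $s\neq t$, and let $X:\er^k\to\er^m$ and $Y:\er^{n-k}\to\er^m$ be linear maps of norm at most $1$. Then every linear map $L:\er^k\times\er^{n-k}\to\rn$ satisfies
$$
\min_{|\xi|=1}|L\xi|\leq\max_{|(u,v)|\leq1}\bigl|f_s(Xu)-f_t(Yv)-L(u,v)\bigr| .
$$
\end{lemma}

\begin{proof}
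Suppose not. Then $L$ is invertible, and for all sufficiently small $p\in\rn$ the mapping
$$
F_p(u,v)=f\bigl(x_s+(Xu,0)+p\bigr)-f\bigl(x_t+(Yv,0)\bigr)
$$
satisfies $|F_p-L|<|L^{-1}|^{-1}$ on the closed unit ball. So $\xi\mapsto\xi-L^{-1}F_p(\xi)$ maps this ball into itself, and by Brouwer's theorem $F_p$ has a zero $(u,v)$. If $|p|<|s-t|$, then the two points at which $f$ is evaluated have different last coordinates, and hence $x_s+(Xu,0)+p\in S_f$.

Let $\pi$ be the orthogonal projection onto an $(n-k)$-dimensional subspace orthogonal to $X(\er^k)\times\{0\}$. We have shown that $\pi(x_s+p)\in\pi(S_f)$ for all small $p$. Thus $\haus^{n-k}(S_f)\geq\haus^{n-k}(\pi(S_f))>0$, a contradiction.
\end{proof}

\subsection{The case $q<n-1$}\label{below}
Here $0<\gamma<1$. By \eqref{slices} and the embedding of $W^{2,q}$ into $C^{0,\gamma}$ in dimension $m$, we have $|f_t(y)|\leq C|y|^\gamma$ for $t\in T$. Lemma \ref{volume} with $P=B(0,Cr^\gamma)$ and \eqref{noatom} give
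$$
r^{m(1+a)}=o(r^{n\gamma a})\quad\text{as }r\to0 .
$$
So $m(1+a)>n\gamma a$. This is the same as $\frac1a+\frac nq>\frac{n+1}{n-1}$, and it contradicts \eqref{adm}.

This covers also the case $q=n-1$, $a>n-1$, since then the pair stays admissible if we decrease $q$ slightly.

\subsection{The case $q>n-1$}
Now $1<\gamma<2$ and admissibility means that $a\gamma\geq m$. Decreasing $a$, we may assume that $a=m/\gamma$. By \eqref{slices} and the embedding of $W^{2,q}$ into $C^{1,\gamma-1}$, the linear maps $A_t=Df_t(0):\er^m\to\rn$ satisfy
\begin{equation}\label{taylor}
|A_t|\leq C\quad\text{and}\quad|f_t(y)-A_ty|\leq C|y|^\gamma\qquad\text{for }t\in T,\ |y|\leq1 .
\end{equation}
Let $V_t=A_t(\er^m)$. We will show that each possible value of $\dim V_t$ occurs only for a null set of $t\in T$, which contradicts $|T|>0$.

\smallskip
\noindent\underline{Step 1: Two constraints on the spaces $V_t$.}
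The first one is topological.
\begin{enumerate}
\item[(A)] \emph{If $1\leq k\leq n-1$, $\haus^{n-k}(S_f)=0$, $s,t\in T$ and $\dim V_t=n-k$, then $V_s+V_t\neq\rn$.}
\end{enumerate}
Otherwise $s\neq t$, and there are linear maps $X:\er^k\to\er^m$ and $Y:\er^{n-k}\to\er^m$ for which $L(u,v)=A_sXu-A_tYv$ is invertible. For small $r>0$, Lemma \ref{cross} applied to $rX$, $rY$ and $rL$ together with \eqref{taylor} gives $cr\leq Cr^\gamma$, which is impossible.

The second one comes from the energy.
\begin{enumerate}
\item[(B)] \emph{Let $\pi$ be the orthogonal projection of $\rn$ onto a subspace of dimension $l$, and let $0\leq k\leq m$. If $T'=\{t\in T:\dim\pi(V_t)\leq k\}$ is not a null set, then $k\gamma>m(l-k-1)$.}
\end{enumerate}
To see this, put $\delta=\gamma-1$ and for $t\in T'$ choose a subspace $Q_t\subset\ker(\pi A_t)$ of dimension $m-k$. For $0<r<\frac12$ the set
$$
\{y'+y'':\ y'\in Q_t,\ y''\in Q_t^\perp,\ |y'|\leq r,\ |y''|\leq r^\gamma\}\subset\er^m
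$$
has measure $cr^{m+k\delta}$. By \eqref{taylor}, $f_t$ maps it into
$$
P_r=\{z\in\rn:\ |z|\leq Cr,\ |\pi z|\leq Cr^\gamma\},
$$
and $|P_r|\leq Cr^{n+l\delta}$. Lemma \ref{volume} and \eqref{noatom} imply that $(1+a)(m+k\delta)>a(n+l\delta)$, that is, $m+k\delta>a(1+(l-k)\delta)$. We multiply this by $\gamma=1+\delta$ and use $a\gamma=m$ to get $m\delta+k\delta\gamma>m(l-k)\delta$. This proves (B).

\smallskip
\noindent\underline{Step 2: $\dim V_t=n-1$.}
By \eqref{Snull} we can use (A) with $k=1$. Hence all the spaces $V_t$ of dimension $n-1$ are equal to one hyperplane. If they occurred for a non-null set of $t$, then (B) for the projection onto the normal line, with $l=1$ and $k=0$, would give $0>0$.

\smallskip
\noindent\underline{Step 3: $\dim V_t\leq n-3$.}
If this occurred for a non-null set of $t$, then (B) with $l=n$ and $k=n-3$ would give $(m-2)\gamma>2m$. This is false as $\gamma<2$.

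\smallskip
\noindent\underline{Step 4: $\dim V_t=n-2$.}
Suppose that $T'=\{t\in T:\dim V_t=n-2\}$ is not a null set. Then (B) with $l=n$ and $k=n-2$ gives $(m-1)\gamma>m$. Since $\gamma<2$, this forces
\begin{equation}\label{large}
m\geq3\quad\text{and}\quad q>\frac{m(m-1)}{m-2}>m+1=n .
\end{equation}
In particular $f\in C^1(\Omega,\rn)$.

We claim that $\rank Df(x)\leq n-2$ for every $x\in S_f$. Rank $n$ is excluded by Lemma \ref{fibres}\,(b). If the rank is $n-1$, choose new coordinates $(y,t)$ in which $\ker Df(x)$ is the $t$-axis. By the continuity of $Df$ there is a ball $B$ around $x$ on which $D_yf$ has rank $n-1$, and such that $f$ is injective on each section $B\cap\{t=\mathrm{const}\}$. By Lemma \ref{fibres}\,(b), $f$ is constant on some continuum $\widetilde K\subset B$, and $\widetilde K$ cannot lie in one section. So the construction of Subsection \ref{slicing} and Steps 1 and 2 apply to $\widetilde K$ in the new coordinates. But for $\widetilde K$ all the spaces $V_t$ have dimension $n-1$, which contradicts Step 2. The claim follows.

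Thus $S_f\subset Z_f^2$. By \eqref{adm} and \eqref{large},
$$
\frac1a+\frac2q\leq\frac2m+\frac1q<\frac3m\leq1 .
$$
Hence Theorem \ref{corank} applies with $k=2$ and $d=n-2$, and $\haus^{n-2}(S_f)=0$.

We return to $K$ and use (A) with $k=2$. It shows that any two of the two-dimensional spaces $V_t^\perp$, $t\in T'$, have a nontrivial intersection. Then either all of them contain a common line, or all of them lie in a common three-dimensional space. Indeed, this is clear if they all coincide. Otherwise take two different ones, $\Pi_1$ and $\Pi_2$, and put $\ell=\Pi_1\cap\Pi_2$ and $H=\Pi_1+\Pi_2$. A plane of the family which does not contain $\ell$ meets $\Pi_1$ and $\Pi_2$ in different lines, so it lies in $H$. Suppose that there is such a plane $\Pi_3$. Then each plane of the family which contains $\ell$ is spanned by $\ell$ and a line in $\Pi_3$, so it lies in $H$ too.

In the first case, (B) for the projection onto the common line, with $l=1$ and $k=0$, gives $0>0$. In the second case let $\pi$ be the projection onto $H$. For $t\in T'$ its restriction to $V_t$ takes values in the orthogonal complement of $V_t^\perp$ in $H$, which is a line. So (B) with $l=3$ and $k=1$ gives $\gamma>m$, which is false as well. This finishes the case $q>n-1$.

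\subsection{The case $n=3$, $q=a=2$}\label{corner}
This is the only admissible case that remains. We first show that at many scales in the target, a slice is close to a flat disc after a linear change of variables. The error $\theta$ need not be small, but a large error is compensated by a large preimage of the disc.

\begin{lemma}\label{scales}
Let $g$ be as in Lemma \ref{dyadic} and let $N$ be a positive integer. For at least $N/2$ integers $i\in(N,2N]$ there are a linear map $\Lambda:\er^2\to\er^2$ with $|\Lambda|\leq1$, a linear isometry $O:\er^2\to\er^3$ and an integer $k\geq0$ such that $\theta=2^k/N$ satisfies
\begin{equation}\label{flat}
\theta\leq C_2,\qquad\det\Lambda\geq C_2^{-1}\theta\,4^{-i},\qquad\max_{|u|\leq1}|2^ig(\Lambda u)-Ou|\leq\theta .
\end{equation}
The constant $C_2$ depends only on $M$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $M$. Take $A_j$ and $\omega_j$ from Lemma \ref{dyadic}. Let $\eta=N^{-1/2}$ and
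$$
\mu_j=\eta+\min_{|y|=1}|A_jy|,\qquad s_j=2^{-j}\mu_j .
$$
Then $s_0\geq\eta\geq2^{-N}$ and $s_j\to0$. Since $\mu_j\leq\mu_{j+1}+\omega_j$ and $\mu_{j+1}\geq\eta$, we have
\begin{equation}\label{ratio}
s_j/s_{j+1}\leq2(1+\omega_j/\eta).
\end{equation}
For $i\in(N,2N]$ let $j(i)$ be the largest $j$ with $s_j\geq2^{-i}$. If $j(i)=j$, then $s_{j+1}<2^{-i}\leq s_j$. By \eqref{ratio}, a given $j$ is thus equal to $j(i)$ for at most $2+\log_2(1+\omega_j/\eta)$ indices $i$, and this number is at most $3\omega_j/\eta$ if $\omega_j\geq\eta$. Put $b=6C_1$. The number of indices $i$ with $\omega_{j(i)}>b\eta$ is at most
$$
\sum_{\{j:\,\omega_j>b\eta\}}\frac{3\omega_j}\eta\leq\frac3{b\eta^2}\sum_j\omega_j^2\leq\frac N2 .
$$

Fix any other $i\in(N,2N]$ and write $j=j(i)$. Then $\omega_j\leq b\eta$ and, by \eqref{ratio},
\begin{equation}\label{match}
1\leq2^{i-j}\mu_j\leq2(1+b).
\end{equation}
From $2^{-2N}\leq s_j\leq C2^{-j/2}$ we get $j\leq CN$, and so
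\begin{equation}\label{mu}
\eta\leq\mu_j\leq\eta+|A_j|\leq C/\eta .
\end{equation}
Write $A_j=OH$, where $O:\er^2\to\er^3$ is a linear isometry and $H=(A_j^TA_j)^{1/2}$, and define
$$
\Lambda=2^{-i}(H+\eta\,\mathrm{Id})^{-1}.
$$
The eigenvalues of $H+\eta\,\mathrm{Id}$ are $\mu_j$ and $\eta+|A_j|$. So \eqref{match} and \eqref{mu} give
$$
|\Lambda|=\frac{2^{-i}}{\mu_j}\leq2^{-j}\qquad\text{and}\qquad\det\Lambda\geq c\,4^{-i}\frac\eta{\mu_j}.
$$
Moreover $2^iA_j\Lambda-O=-\eta O(H+\eta\,\mathrm{Id})^{-1}$. For $|u|\leq1$ we thus obtain from Lemma \ref{dyadic} and \eqref{match} that
$$
|2^ig(\Lambda u)-Ou|\leq2^{i-j}\omega_j+\frac\eta{\mu_j}\leq\bigl(2b(1+b)+1\bigr)\frac\eta{\mu_j}.
$$
Let $k\geq0$ be the least integer for which $\theta=2^k/N$ is not smaller than the right-hand side. By \eqref{mu} we have $c/N\leq\eta/\mu_j\leq1$. Hence $\theta\leq C\eta/\mu_j\leq C$, and \eqref{flat} follows.
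\end{proof}

We apply the lemma to the mappings $f_t$, $t\in T$, with a large $N$. The constants below do not depend on $N$, $i$, $k$ or $t$. For $i\in(N,2N]$ let $T_{i,k}$ be the set of those $t\in T$ for which \eqref{flat} holds with $g=f_t$, $\theta=2^k/N$ and some $\Lambda$ and $O$ as in the lemma. Put $T_i=\bigcup_kT_{i,k}$ and $\tau=|T|$.

\smallskip
\noindent\underline{Step 1: Choice of scales.}
Every $t\in T$ lies in at least $N/2$ of the sets $T_i$. Passing to their measurable hulls we get $\sum_i|T_i|\geq N\tau/2$. Since $|T_i|\leq\tau$, at least $N/4$ indices $i\in(N,2N]$ satisfy $|T_i|\geq\tau/4$. We call them good.

Let $T_i'$ be the union of the sets $T_{i,k}$ with $2^k/N>\frac18$. For $t\in T'_i$, by \eqref{flat}, $f_t$ maps the ellipse $\Lambda(D)$, whose area is at least $c4^{-i}$, into $B(0,(1+C_2)2^{-i})$. Lemma \ref{volume} gives
$$
\bigl(c4^{-i}|T_i'|\bigr)^3\leq C(8^{-i})^2\,\nu\bigl(B(0,(1+C_2)2^{-N})\bigr).
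$$
The powers of $2^{-i}$ cancel. So by \eqref{noatom}, if $N$ is large, then $|T_i'|\leq\tau/8$ for all $i\in(N,2N]$. As $\sum_k2^{-k/3}<\infty$, for each good $i$ we can now fix $k\geq0$ with
\begin{equation}\label{choice}
\theta=\frac{2^k}N\leq\frac18\qquad\text{and}\qquad|T_{i,k}|\geq c\,2^{-k/3}.
\end{equation}

\smallskip
\noindent\underline{Step 2: The discs are close to one plane.}
Fix a good $i$. For $t\in T_{i,k}$ let $\Lambda_t$ and $O_t$ be the maps from \eqref{flat}. Fix $t_0\in T_{i,k}$ and put $V=O_{t_0}(\er^2)$. We claim that
\begin{equation}\label{angle}
\dist(O_te,V)\leq6\theta\quad\text{for all }t\in T_{i,k}\text{ and all unit vectors }e\in\er^2 .
\end{equation}
We may assume that $t\neq t_0$. By \eqref{Snull} we can apply Lemma \ref{cross} to $f_t$ and $f_{t_0}$ with
$$
Xu=u\Lambda_te,\qquad Yv=\Lambda_{t_0}v,\qquad L(u,v)=2^{-i}(uO_te-O_{t_0}v),
$$
where $u\in\er$ and $v\in\er^2$. Using \eqref{flat} we obtain a unit vector $(u,v)$ with $|uO_te-O_{t_0}v|\leq2\theta\leq\frac14$. Then $|v|\leq|u|+\frac14$ and $|u|+|v|\geq1$, so $|u|\geq\frac38$. Dividing by $|u|$ we get \eqref{angle}.

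\smallskip
\noindent\underline{Step 3: Summation over the scales.}
By \eqref{flat}, \eqref{choice} and \eqref{angle}, for each $t\in T_{i,k}$ the mapping $f_t$ sends the set $\Lambda_t(\{\frac12\leq|u|\leq\frac34\})$, whose area is at least $c\theta4^{-i}$, into
$$
P_i=\bigl\{z\in\er^3:\ 2^{-i-2}<|z|<2^{-i},\ \dist(z,V)\leq7\theta2^{-i}\bigr\}.
$$
Since $|P_i|\leq C\theta8^{-i}$, Lemma \ref{volume} and \eqref{choice} give
$$
\nu(P_i)\geq c\,\frac{(2^{-k/3}\theta4^{-i})^3}{(\theta8^{-i})^2}=c\,2^{-k}\theta=\frac cN .
$$
There are at least $N/4$ good indices, and each point lies in at most two of the sets $P_i$. Hence $\nu(B(0,2^{-N}))\geq c/8$ for all large $N$. This contradicts \eqref{noatom} and completes the proof of Theorem \ref{local}. \qed

\subsection{Boundary data}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}]
Since $q>\frac n2$ and $\Omega$ is Lipschitz, $f$ is continuous on $\overline\Omega$. By Corollary \ref{sign} we may assume that $J_f>0$ a.e. Let $\Gamma=f_0(\partial\Omega)$. This compact set is nowhere dense, because it is disjoint from $f_0(\Omega)$ and lies in its closure. For $z\notin\Gamma$ we have $\deg(f,\Omega,z)=\deg(f_0,\Omega,z)$, and as $f_0$ is injective, this number is $\pm1$ for $z\in f_0(\Omega)$ and $0$ otherwise (see \cite[Chapter 3]{FG}). By \eqref{degree}, $N(f,\Omega,z)\leq1$ for a.e.\ $z\notin\Gamma$.

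Suppose that $f$ has an invertible derivative at two different points with the same image. By Lemma \ref{fibres}\,(a), $N(f,\Omega,\cdot)\geq2$ on some ball. This is impossible, since the part of the ball outside $\Gamma$ has positive measure. Hence $f$ is injective a.e., and by Theorem \ref{local} it is injective and open in $\Omega$.

If $f(x)=f(x')$ for some $x\in\Omega$ and $x'\in\partial\Omega$, take a ball $B$ around $x$ with $\overline B\subset\Omega$. The points of $\Omega\setminus B$ close to $x'$ are mapped into the open set $f(B)$, which contradicts the injectivity in $\Omega$. So $f(\Omega)\cap\Gamma=\emptyset$ and $f$ is injective on the compact set $\overline\Omega$. Finally, by \eqref{degree} and since the degree is locally constant, the open set $f(\Omega)$ consists exactly of those $z\notin\Gamma$ for which $\deg(f,\Omega,z)\neq0$. Thus $f(\Omega)=f_0(\Omega)$.
\end{proof}

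The regularity of $\partial\Omega$ was used only for the continuity of $f$ on $\overline\Omega$. So the conclusion holds in any bounded domain, provided that $f\in C(\overline\Omega,\rn)\cap W^{2,q}_{\loc}(\Omega,\rn)$ and $|J_f|^{-a}\in L^1_{\loc}(\Omega)$.

\section{Counterexamples to injectivity}

As in the example of Ball \cite{Ball} and its second order version \cite[Example 5.2]{CHMS}, we collapse a segment by compressing the segments parallel to it. For $q\leq n-1$ the gradient may be unbounded near the segment. We use this to stretch the mapping in the orthogonal directions, which makes the Jacobian larger.

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii)}]
We keep the notation $m=n-1$, $\gamma=2-\frac mq$ and $x=(y,t)$, and we write $r=|y|$. It is enough to construct a mapping of $\rn$ which is the identity outside a compact set, since this set can be moved into $\Omega$ by scaling and translation.

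\smallskip
\noindent\underline{Step 1: The general construction.}
Let $\varrho$ and $w$ be continuous on $[0,\infty)$ and smooth on $(0,\infty)$, and assume that
\begin{gather*}
\varrho(0)=w(0)=0,\qquad\varrho(r)=r\ \text{ and }\ w(r)=1\ \text{ for }r\geq1,\\
\varrho'\geq c_0>0\ \text{ and }\ 0<w\leq1\ \text{ on }(0,\infty).
\end{gather*}
The radial mapping $R(y)=\varrho(r)y/r$, $R(0)=0$, of $\er^m$ has the Jacobian $J_R=\varrho'(r)(\varrho(r)/r)^{m-1}$. We regard $w=w(|y|)$ also as a function on $\er^m$.

Choose $\chi\in C_c^\infty((-3,3))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-2,2]$. Let $\sigma(t)=t\zeta(t)$, where $\zeta\in C_c^\infty((-2,2))$ is even, nonincreasing on $[0,2)$ and equal to $1$ on $[-1,1]$. Then $\sigma'\leq1$. Define
$$
f(y,t)=\Bigl((1-\chi(t))y+\chi(t)R(y),\ \ t-(1-w(r))\sigma(t)\Bigr).
$$
This mapping is continuous, it is the identity for $r\geq1$ and for $|t|\geq3$, and $f(0,t)=0$ for $|t|\leq1$.

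Let $y\neq0$. For $|t|<2$ the first $m$ components of $f$ do not depend on $t$, so
$$
J_f=J_R\cdot\bigl(1-(1-w)\sigma'\bigr)\geq wJ_R>0 .
$$
For $|t|>2$ the last component is $t$, and the first $m$ components form a radial mapping whose profile $(1-\chi)r+\chi\varrho(r)$ has derivative at least $c_0$ with respect to $r$. So $J_f\geq c_0^m$ there.

The mapping $f$ is smooth outside the $t$-axis, and almost every line parallel to a coordinate axis misses the $t$-axis because $n\geq3$. By the ACL characterization of Sobolev spaces, $f$ has all the required properties as soon as
\begin{equation}\label{need}
\bigl(|DR|+|D^2R|+|Dw|+|D^2w|\bigr)^q+(wJ_R)^{-a}\ \text{ is integrable near }0\in\er^m .
\end{equation}
Below we prescribe $\varrho$ and $w$ only for small $r$. In each case they can be extended from a short interval $[0,r_1]$ to functions with the properties above. A pair which is not admissible falls under one of the next three steps.

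\smallskip
\noindent\underline{Step 2: The first inequality in \eqref{adm} fails.}
Then $\gamma<m/a$. As in \cite{CHMS} we take
$$
\varrho(r)=r,\quad w(r)=r^\beta,\qquad\text{where }\max\{0,\gamma\}<\beta<\frac ma .
$$
We have $|Dw|+|D^2w|\leq Cr^{\beta-2}$ and $wJ_R=r^\beta$. Since $(2-\beta)q<m$ and $a\beta<m$, we get \eqref{need}.

\smallskip
\noindent\underline{Step 3: Only the second inequality in \eqref{adm} fails.}
Then $q<m$, so $\gamma<1$, and $n\gamma<m(1+\frac1a)$. We take
$$
\varrho(r)=w(r)=r^\alpha,\qquad\text{where }\max\{0,\gamma\}<\alpha<\min\Bigl\{1,\frac mn\Bigl(1+\frac1a\Bigr)\Bigr\}.
$$
The derivatives in \eqref{need} are bounded by $Cr^{\alpha-2}$, and $wJ_R=\alpha r^{n\alpha-m}$. Since $(2-\alpha)q<m$ and $a(n\alpha-m)<m$, we get \eqref{need}.

\smallskip
\noindent\underline{Step 4: $n\geq4$ and $q=a=m$.}
We write $\lambda=\log\frac1r$ and take
$$
\varrho(r)=r\lambda^{1/2},\qquad w(r)=r\lambda^{-1/2}.
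$$
For small $r$ we have $\varrho'\geq\frac12\lambda^{1/2}$, and hence $wJ_R\geq\frac12r\lambda^{(m-1)/2}$. Since $R(y)=\lambda^{1/2}y$, in each term of $D^2R$ at least one derivative falls on $\lambda^{1/2}$. It follows that all the derivatives in \eqref{need} are bounded by $Cr^{-1}\lambda^{-1/2}$. In polar coordinates, the integral of the function in \eqref{need} over a small ball is at most
$$
C\int_0^{r_1}\bigl(\lambda^{-m/2}+\lambda^{-m(m-1)/2}\bigr)\frac{dr}r ,
$$
which is finite because $m\geq3$.
\end{proof}

For $m=2$ both terms in the last integral are equal to $\lambda^{-1}$ and it diverges, in agreement with Subsection \ref{corner}.

\section{Other properties}

We close with a consequence for the variational problem. Besides the existence of an injective minimizer, it shows that the injectivity is uniform under a bound on the energy.

\begin{prop}
Let $\Omega$, $(q,a)$ and $f_0$ be as in Theorem \ref{main}\,{\rm(i)}. Let $W:\er^{n\times n}\to[0,\infty]$ be lower semicontinuous, let $\Psi$ be finite and convex, and assume \eqref{growth}. Suppose that for some $E_0<\infty$ the class
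$$
\mathcal F=\{f\in W^{2,q}(\Omega,\rn):\ f=f_0\text{ on }\partial\Omega,\ E(f)\leq E_0\}
$$
is nonempty. Then $E$ attains its minimum on $\mathcal F$, every $f\in\mathcal F$ is a homeomorphism of $\overline\Omega$ onto $f_0(\overline\Omega)$, and the inverse mappings $f^{-1}$, $f\in\mathcal F$, have a common modulus of continuity.
\end{prop}

\begin{proof}
The second assertion is Theorem \ref{main}\,(i). By the Poincar\'e inequality, each $f\in\mathcal F$ differs from an affine map by at most $C$ in $W^{2,q}$, and hence also uniformly. The boundary condition bounds this affine map on $\partial\Omega$ and thus on $\Omega$. So $\mathcal F$ is bounded in $W^{2,q}$.

Since $q>\frac n2>1$, every sequence $f_j\in\mathcal F$ has a subsequence which converges to some $f$ weakly in $W^{2,q}$ and uniformly on $\overline\Omega$, with $Df_j\to Df$ a.e. Along it, Fatou's lemma and the convexity of $\Psi$ give $E(f)\leq\liminf E(f_j)$. Hence $f\in\mathcal F$, and a minimizing sequence yields a minimizer.

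If the last assertion failed, there would be $\varepsilon>0$, $f_j\in\mathcal F$ and $x_j,x_j'\in\overline\Omega$ with $|x_j-x_j'|\geq\varepsilon$ and $|f_j(x_j)-f_j(x_j')|\to0$. The limit of a subsequence would be an element of $\mathcal F$ which is not injective on $\overline\Omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} J.~M. Ball, Global invertibility of Sobolev functions and the interpenetration of matter, \textit{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{88} (1981), 315--328.

\bibitem{BCO} J.~M. Ball, J.~C. Currie and P.~J. Olver, Null Lagrangians, weak continuity, and variational problems of arbitrary order, \textit{J. Funct. Anal.} \textbf{41} (1981), 135--174.

\bibitem{BHZ} O. Bouchala, S. Hencl and Z. Zhu, \textit{Weak limits of Sobolev homeomorphisms are one to one}, arXiv:2409.01260.

\bibitem{CHMS} D. Campbell, S. Hencl, A. Menovschikov and S. Schwarzacher, \textit{Injectivity in second-gradient Nonlinear Elasticity}, arXiv:2204.05559.

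\bibitem{CN} P.~G. Ciarlet and J. Ne\v cas, Injectivity and self-contact in nonlinear elasticity, \textit{Arch. Rational Mech. Anal.} \textbf{97} (1987), 171--188.

\bibitem{EG} L.~C. Evans and R.~F. Gariepy, \textit{Measure Theory and Fine Properties of Functions}, CRC Press, Boca Raton, 1992.

\bibitem{FG} I. Fonseca and W. Gangbo, \textit{Degree Theory in Analysis and Applications}, Clarendon Press, Oxford, 1995.

\bibitem{HK} T.~J. Healey and S. Kr\"omer, Injective weak solutions in second-gradient nonlinear elasticity, \textit{ESAIM Control Optim. Calc. Var.} \textbf{15} (2009), 863--871.

\bibitem{HK14} S. Hencl and P. Koskela, \textit{Lectures on Mappings of Finite Distortion}, Lecture Notes in Mathematics 2096, Springer, Cham, 2014.

\bibitem{HMa} S. Hencl and J. Mal\'y, Jacobians of Sobolev homeomorphisms, \textit{Calc. Var. Partial Differential Equations} \textbf{38} (2010), 233--242.

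\bibitem{HM} S. Hencl and K. Mohanta, \textit{Note on injectivity in second-gradient Nonlinear Elasticity}, arXiv:2507.04938.

\bibitem{IS} T. Iwaniec and V. \v Sver\'ak, On mappings with integrable dilatation, \textit{Proc. Amer. Math. Soc.} \textbf{118} (1993), 181--188.

\bibitem{MV} J.~J. Manfredi and E. Villamor, An extension of Reshetnyak's theorem, \textit{Indiana Univ. Math. J.} \textbf{47} (1998), 1131--1145.

\bibitem{MS} S. M\"uller and S.~J. Spector, An existence theory for nonlinear elasticity that allows for cavitation, \textit{Arch. Rational Mech. Anal.} \textbf{131} (1995), 1--66.

\bibitem{SHK} M. \v Smejkal, M. Hor\'ak and M. Kru\v z\'{\i}k, \textit{Finite-strain second-gradient elasticity with an energetic surface: existence of minimizers, incremental theory and elastocapillary beading}, arXiv:2611.09587.

\bibitem{TY} C.~J. Titus and G.~S. Young, The extension of interiority, with some applications, \textit{Trans. Amer. Math. Soc.} \textbf{103} (1962), 329--340.

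\bibitem{T} R.~A. Toupin, Elastic materials with couple-stresses, \textit{Arch. Rational Mech. Anal.} \textbf{11} (1962), 385--414.

\end{thebibliography}

\end{document}
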